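# An elementary proof of the higher order perturbation formula for singular traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Potapov, Sukochev, Usachev and Zanin proved a trace formula of every order for bounded traces on the weak trace class and on the Dixmier–Macaev ideal. We give a short proof that uses only textbook facts. It needs no multiple operator integrals, no interpolation and no earlier result on spectral shift. One argument covers both ideals, bounded and unbounded operators, and Schwartz and rational functions. It also gives the optimal constant in the total variation bound.

## 1. Introduction

### The theorem

Let $\mathcal H$ be a separable Hilbert space. Write $\mu(T)=(\mu(j,T))_{j\ge0}$ for the singular values of a compact operator $T$. A *quasi-Banach ideal* is a nonzero ideal $\mathcal I$ of $B(\mathcal H)$, consisting of compact operators, with a complete quasi-norm such that
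$$S\in\mathcal I,\quad \mu(T)\le\mu(S)\quad\Longrightarrow\quad T\in\mathcal I,\quad \|T\|_{\mathcal I}\le\|S\|_{\mathcal I}.$$
The main examples are $\mathcal L_{1,\infty}$ and $\mathcal M_{1,\infty}$, with
$$\|T\|_{\mathcal L_{1,\infty}}=\sup_{j\ge0}\,(j+1)\mu(j,T),\qquad
\|T\|_{\mathcal M_{1,\infty}}=\sup_{N\ge1}\frac1{\log(1+N)}\sum_{j<N}\mu(j,T).$$

A *trace* is a linear functional $\tau$ on $\mathcal I$ with $\tau(TX)=\tau(XT)$ for $T\in\mathcal I$ and $X\in B(\mathcal H)$. It need not be positive. It is *singular* if it vanishes on finite rank operators.

Every bounded trace on $\mathcal L_{1,\infty}$ or $\mathcal M_{1,\infty}$ is singular. Indeed, it is a multiple of $\operatorname{Tr}$ on finite rank operators, while the truncations of $\operatorname{diag}(1/(j+1))$ are bounded in both ideals and have unbounded $\operatorname{Tr}$.

Put
$$u(s)=\frac{s-i}{s+i},\qquad \mathcal F=\{g\circ u:\ g\in C^\infty(\mathbb T)\}.$$
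This class contains all Schwartz functions. It also contains all *bounded rational functions*, meaning those with non-real poles that are bounded at infinity. For self-adjoint $H$ and bounded self-adjoint $V$, write
$$D_j(f)=\frac1{j!}\frac{d^j}{dt^j}f(H+tV)\Big|_{t=0},\qquad
\mathcal R_n(f)=f(H+V)-\sum_{j<n}D_j(f).$$
Derivatives are taken in the operator norm.

**Theorem.** *Let $\tau$ be a bounded singular trace on a quasi-Banach ideal $\mathcal I$, for example any bounded trace on $\mathcal L_{1,\infty}$ or $\mathcal M_{1,\infty}$. Let $n\ge1$, let $H$ be self-adjoint and possibly unbounded, and let $V=V^*$ satisfy $|V|^n\in\mathcal I$.*

*Then $\mathcal R_n(f)$ exists and lies in $\mathcal I$ for every $f\in\mathcal F$. There is a finite complex Borel measure $m_n$ on $\mathbb R$ such that*
$$\tau(\mathcal R_n(f))=\int_{\mathbb R}f^{(n)}\,dm_n\qquad(f\in\mathcal F),\tag{1}$$
$$\|m_n\|\le\frac1{n!}\,\|\tau\|\,\big\||V|^n\big\|_{\mathcal I}.\tag{2}$$
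*The measure is determined by (1) for Schwartz functions alone, and also by (1) for bounded rational functions alone. It is real if $\tau$ is Hermitian, that is, if $\tau(T^*)=\overline{\tau(T)}$.*

This contains the four main theorems of [PSUZ, Theorems 1.2–1.5]. There the measure is called signed and the bound is written $\|m_n\|\le\|V\|^n$, where $\|V\|^n$ stands for $\||V|^n\|_{\mathcal I}$. Since $m_n$ is linear in $\tau$, that wording presupposes a Hermitian, normalised trace. For $\|\tau\|\le1$, inequality (2) improves that bound by the factor $n!$.

### Previous work

For the usual trace, the formula is due to Krein for $n=1$ [Kr] and to Koplienko for $n=2$ [Ko]. Potapov, Skripka and Sukochev [PSS] proved it for all $n$, settling Koplienko's conjecture. For singular traces, Dykema and Skripka [DS] treated $n=1,2$.

The only proof I know for singular traces and $n\ge3$ is that of [PSUZ]. It constructs multiple operator integrals with values in quasi-Banach ideals and proves a multilinear interpolation theorem. It then imports the main estimate of [PSS], a Schatten norm bound for multiple operator integrals that rests on vector-valued harmonic analysis. That estimate carries an unspecified constant.

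A separate line of work concerns pairs of Hermitian matrices. Heinävaara [H] constructed a positive planar measure from the eigenvalues of a matrix pencil, extending Stahl's solution of the BMV conjecture [S]. Pradhan and Skripka [PS] used this to determine the sign of higher order spectral shift functions, taking their existence from [PSS]. Dinh, Le and Vuong [DLV] built a related planar measure from a Herglotz function, the sum of the eigenvalues of the pencil lying in one half-plane.

### What is new

The proof has three steps, all carried out in full.

1. **A sharp matrix inequality (Section 2).** We start from the Herglotz function of [DLV, Section 3] and reach every order by one differential recursion. The inequality itself can also be derived from the planar formula of [DLV]. The recursion makes their analysis of boundary values, atoms and singular parts unnecessary.
2. **A transference principle (Section 3).** A homogeneous inequality for $\operatorname{Tr}$ on finite rank operators passes, without loss in the constant, to every bounded trace on every quasi-Banach ideal.
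3. **Passage from resolvents to $\mathcal F$ (Section 4).** A Fourier series in the Cayley transform replaces integration in quasi-Banach spaces.

Beyond the statements of [PSUZ], we obtain the optimal constant, general ideals, and Schwartz functions of unbounded operators.

### Standard facts

We use Herglotz's theorem in the following form [T, Section 3.4]. Suppose that $F$ is holomorphic in the upper half-plane $\mathbb C_+$, that $\operatorname{Im}F\ge0$, and that $-iyF(iy)\to c<\infty$ as $y\to+\infty$. Then $F(z)=\int(s-z)^{-1}d\rho(s)$ for a unique positive measure $\rho$, of mass $c$.

We also use three facts about $\mathcal I$.

**(F1)** By the Aoki–Rolewicz theorem [KPR, Chapter 1] and completeness, there are $\theta\in(0,1]$ and $C$ such that
$$\Big\|\sum_j T_j\Big\|_{\mathcal I}^\theta\le C\sum_j\|T_j\|_{\mathcal I}^\theta .$$
When the right side is finite, the series converges in $\mathcal I$, and hence in operator norm.

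**(F2)** If $|V|^n\in\mathcal I$, there is a constant $C$ such that for all bounded $a_0,\dots,a_n$,
$$\|a_0Va_1\cdots Va_n\|_{\mathcal I}\le C\prod_l\|a_l\|.$$
Indeed, $\mu(nj,a_0Va_1\cdots Va_n)\le\mu(j,V)^n\prod_l\|a_l\|$, so we may compare with a direct sum of $n$ copies of $|V|^n$.

**(F3)** If $\tau$ is bounded and singular, $T\in\mathcal I$ and $K$ is compact, then $\tau(TK)=0$. To see this, approximate $K$ in operator norm by finite rank operators.

## 2. The matrix inequality

**Proposition 1.** *Let $A,B$ be Hermitian matrices and let $n\ge1$. There is a real measure $\nu$ with $\|\nu\|\le\operatorname{Tr}|B|^n$ such that*
$$\operatorname{Tr}\big[((A-z)^{-1}B)^n\big]=\int\frac{d\nu(s)}{(s-z)^n}\qquad(z\notin\mathbb R).\tag{3}$$

*Proof.* For $z\in\mathbb C_+$ and $b\in\mathbb R$, consider the roots $\lambda$ of
$$\Delta=\det\big(B-b-\lambda(A-z)\big).$$
They are the eigenvalues of $(A-z)^{-1}(B-b)$. If $x$ is a corresponding unit eigenvector, then
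$$\lambda=\frac{\langle Bx,x\rangle-b}{\langle Ax,x\rangle-z}.$$
So the only possible real root is $0$, and no root lies in $\mathbb C_+$ when $b\ge\|B\|$. Counting multiplicities, put
$$p_k(z,b)=\frac1k\sum_{\operatorname{Im}\lambda>0}\lambda^k\qquad(k\ge1).$$
Roots can enter or leave $\mathbb C_+$ only through $0$, so $p_k$ is continuous on $\mathbb C_+\times\mathbb R$. It vanishes for $b\ge\|B\|$.

*The recursion.* Suppose that $b$ is not an eigenvalue of $B$. Then no root is real. Locally in $(z,b)$, a fixed contour in $\mathbb C_+$ encloses all the roots in $\mathbb C_+$, and
$$p_k=\frac1{2\pi i k}\oint\lambda^k\,\frac{\partial_\lambda\Delta}{\Delta}\,d\lambda .$$
Thus $p_k$ is holomorphic in $z$ and smooth in $b$ there. By continuity, it is holomorphic in $z$ for every real $b$.

Let $\partial$ be $\partial_z$ or $\partial_b$. Since $\partial(\partial_\lambda\Delta/\Delta)=\partial_\lambda(\partial\Delta/\Delta)$, integration by parts gives
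$$\partial p_k=-\frac1{2\pi i}\oint\lambda^{k-1}\,\frac{\partial\Delta}{\Delta}\,d\lambda .$$
Now $\Delta$ depends on $(z,b)$ only through $b-\lambda z$, so $\partial_z\Delta=-\lambda\,\partial_b\Delta$. Therefore
$$\partial_b\,p_{k+1}=-\partial_z\,p_k\qquad(b\notin\operatorname{spec}B).\tag{4}$$

*The measures.* We claim that there are positive measures $\rho_{k,b}$, weak\* continuous in $b$, such that
$$k\,p_k(z,b)=\int\frac{d\rho_{k,b}(s)}{(s-z)^k},\qquad
\rho_{k,b}(\mathbb R)=\operatorname{Tr}(B-b)_+^k .\tag{5}$$

Let $k=1$. By definition, $\operatorname{Im}p_1\ge0$. For $z=iy$ and $y\to+\infty$, the numbers $-iy\lambda$ tend to the eigenvalues of $B-b$. Their real parts are $y\operatorname{Im}\lambda$. Hence
$$-iy\,p_1(iy,b)\to\operatorname{Tr}(B-b)_+,$$
and Herglotz's theorem gives (5). Weak\* continuity holds because $p_1$ is continuous, the masses are locally bounded, and the functions $(s-z)^{-1}$ and their conjugates span a dense subspace of $C_0(\mathbb R)$.

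Given (5) for $k$, define
$$\rho_{k+1,b}=(k+1)\int_b^\infty\rho_{k,c}\,dc .$$
This measure is positive, is weak\* continuous in $b$, and has the required mass. By (4),
$$p_{k+1}(z,b)=\int_b^\infty\partial_zp_k(z,c)\,dc
=\int_b^\infty\!\!\int\frac{d\rho_{k,c}(s)}{(s-z)^{k+1}}\,dc .$$
The finitely many exceptional points in (4) do not matter, because $p_{k+1}$ is continuous and the integrand is bounded. This proves (5) for $k+1$.

*Conclusion.* Take $b=0$. The roots in the lower half-plane are the negatives of the roots in $\mathbb C_+$ for the pair $(A,-B)$. If $\tilde\rho$ denotes the measures for that pair, then
$$\nu=\rho_{n,0}+(-1)^n\tilde\rho_{n,0}$$
satisfies (3) on $\mathbb C_+$. Moreover $\|\nu\|\le\operatorname{Tr}B_+^n+\operatorname{Tr}(-B)_+^n=\operatorname{Tr}|B|^n$. Complex conjugation gives (3) on the lower half-plane. ∎

From now on, $R_z=(H-z)^{-1}$.

**Corollary 2.** *For finitely many $c_l\in\mathbb C$ and $z_l\notin\mathbb R$, put*
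$$P(W)=\sum_l c_l\,R_{z_l}(R_{z_l}W)^n,\qquad g(s)=\sum_l\frac{c_l}{(s-z_l)^{n+1}}.$$
*Then $|\operatorname{Tr}P(W)|\le\|g\|_\infty\operatorname{Tr}|W|^n$ for every self-adjoint $W$ of finite rank.*

*Proof.* For matrices $H$ and $W$, differentiating (3) gives
$$\operatorname{Tr}\big[R_z(R_zW)^n\big]=\int(s-z)^{-n-1}d\nu(s).$$
So $\operatorname{Tr}P(W)=\int g\,d\nu$, and the bound follows. This also covers every $H$ with finite spectrum, since the range of $W$ then lies in a finite-dimensional $H$-invariant subspace.

In general, replace $H$ by $h_j(H)$, where the $h_j$ are real simple Borel functions with $h_j(s)\to s$ pointwise. The resolvents converge strongly. Since $\operatorname{Tr}P(W)$ is a polynomial in finitely many of their matrix entries, the bound passes to the limit. ∎

## 3. Transference

We will cut $V$ into finite rank spectral blocks and average over the position of the cuts. Dyadic decompositions in the study of traces go back to Pietsch [P]. The following lemma handles one choice of cuts. It is an elementary instance of the commutator methods of [DFWW], and its last step is a classical device for matrices of trace zero.

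**Lemma 3.** *Let $E_0,E_1,\dots$ be mutually orthogonal finite rank projections. Let $0<q<1$, and suppose that $\Lambda=\sum_kq^kE_k\in\mathcal I$. If $X$ is bounded and $\operatorname{Tr}(XE_k)=0$ for all $k$, then $\tau(X\Lambda)=0$ for every trace $\tau$ on $\mathcal I$.*

*Proof.* First, for every bounded $X$ we have $\Lambda^{1/2}X\Lambda^{1/2}\in\mathcal I$ and
$$\tau(X\Lambda)=\tau(\Lambda^{1/2}X\Lambda^{1/2}).$$
By linearity it suffices to check this for $X\ge0$. With $G=X^{1/2}\Lambda^{1/2}$, it then says that $\tau(GG^*)=\tau(G^*G)$. This follows from the polar decomposition of $G$.

Next, put $E_k=0$ for $k<0$, and define
$$X_d=\sum_kE_kXE_{k+d}\quad(d\in\mathbb Z),\qquad
Z=\sum_{d\ne0}\frac{X_d}{q^{-d/2}-q^{d/2}} .$$
The first sum converges strongly, with $\|X_d\|\le\|X\|$. So the second converges in norm. Comparing blocks gives
$$\Lambda^{1/2}X\Lambda^{1/2}=X_0\Lambda+\Lambda Z-Z\Lambda .$$
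Hence $\tau(X\Lambda)=\tau(X_0\Lambda)$.

Finally, we may assume that $X=X^*$. Each block of $X_0$ is then a Hermitian matrix of trace zero. Order its eigenvalues $x_1,\dots,x_N$ so that the partial sums $s_j=x_1+\dots+x_j$ satisfy $s_jx_{j+1}\le0$. This is possible because the remaining eigenvalues always sum to $-s_j$. Then $|s_j|\le\|X\|$ and $x_j=s_j-s_{j-1}$, with $s_0=s_N=0$.

Take $S=\operatorname{diag}(s_j)$ and let $U$ be the cyclic shift in each block. On $\ker\Lambda$, put $S=0$ and $U=1$. Then $S$ is bounded, $U$ is a unitary commuting with $\Lambda$, and $X_0=S-USU^*$. So $\tau(X_0\Lambda)=0$. ∎

**Proposition 4.** *Let $P(W)$ be a finite sum of monomials $a_1Wa_2W\cdots a_nW$ with fixed bounded coefficients. Suppose that*
$$|\operatorname{Tr}P(W)|\le\kappa\operatorname{Tr}|W|^n$$
*for every self-adjoint $W$ of finite rank. Then for every bounded trace $\tau$ on $\mathcal I$ and every $V=V^*$ with $|V|^n\in\mathcal I$,*
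$$|\tau(P(V))|\le\kappa\,\|\tau\|\,\big\||V|^n\big\|_{\mathcal I}.$$

*Proof.* By homogeneity, assume that $\|V\|\le1$. For $k\in\mathbb Z$, let $Q_k$ be the spectral projection of $|V|$ for $(2^{-k-1},2^{-k}]$, and let $V_k=VQ_k$. These operators have finite rank and vanish for $k<0$. For an integer $L\ge1$, put
$$W_j=V_j+V_{j+1}+\dots+V_{j+L-1},\qquad P_L=\frac1L\sum_{j>-L}P(W_j).$$
We show that $\tau(P_L)$ satisfies the required bound and that $P_L\to P(V)$ in $\mathcal I$.

*The bound.* The operator $P_L$ is the average of the $L$ operators
$$T_r=\sum_{k\ge0}P(W_{r+kL}),\qquad -L<r\le0 .$$
Fix $r$. Let $E_k$ be the support projection of $W_{r+kL}$, and let $q=2^{-nL}$. The $E_k$ are mutually orthogonal. On the range of $E_k$, the operator $|V|^n$ lies between $q^{k+1}$ and $q^{k-1}$. Hence $\Lambda=\sum_kq^kE_k\in\mathcal I$.

By hypothesis, there are scalars $\gamma_k$ with $|\gamma_k|\le\kappa$ and
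$$\operatorname{Tr}P(W_{r+kL})=\gamma_k\operatorname{Tr}|W_{r+kL}|^n .$$
Put $\Gamma=\sum_k\gamma_kE_k$. The contribution of each monomial to $T_r$ is $a_1$ times a block diagonal operator whose $k$th block has norm $O(q^k)$. Therefore
$$T_r-\Gamma|V|^n=X\Lambda$$
for some bounded $X$. Since $T_rE_k=P(W_{r+kL})$, the choice of $\gamma_k$ gives $\operatorname{Tr}(XE_k)=0$. By Lemma 3,
$$|\tau(T_r)|=|\tau(\Gamma|V|^n)|\le\kappa\,\|\tau\|\,\big\||V|^n\big\|_{\mathcal I}.$$
The same bound follows for the average $\tau(P_L)$.

*The convergence.* It suffices to treat one monomial, with all $\|a_l\|\le1$. Let $d=(d_1,\dots,d_n)$ range over the tuples of nonnegative integers with $\min d=0$. Write $|d|=\sum_ld_l$ and
$$Y_d=\sum_{k\ge0}V_{k+d_1}\,a_2\,V_{k+d_2}\cdots a_n\,V_{k+d_n}.$$
The summands have mutually orthogonal ranges, and so do their adjoints. The $k$th summand has norm at most $2^{-nk-|d|}$. Its rank is at most $\operatorname{rank}Q_k$, because some $d_l$ is $0$. Since $|V|^n\ge2^{-nk-n}$ on the range of $Q_k$, it follows that
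$$\mu(Y_d)\le2^{\,n-|d|}\,\mu(|V|^n).\tag{6}$$

Exactly $(L-\max d)_+$ of the intervals $[j,j+L-1]$ contain all the indices $k+d_1,\dots,k+d_n$. Expanding the products therefore gives
$$P(V)=a_1\sum_dY_d,\qquad P_L=a_1\sum_d\Big(1-\frac{\max d}{L}\Big)_+Y_d .$$
These expansions converge absolutely in operator norm, because $\sum_k\|V_k\|<\infty$. By (6) and (F1),
$$\|P(V)-P_L\|_{\mathcal I}^\theta\le\frac{C}{L^\theta}\sum_d\big(|d|\,2^{-|d|}\big)^\theta ,$$
with $C$ independent of $L$. The sum is finite, so the right side tends to $0$ as $L\to\infty$. ∎

## 4. Proof of the theorem

**Step 1: rational functions.** Let $f_z(s)=(s-z)^{-1}$ for $z\notin\mathbb R$. The resolvent identity gives
$$D_j(f_z)=(-R_zV)^jR_z,\qquad \mathcal R_j(f_z)=(-R_zV)^j(H+V-z)^{-1}.\tag{7}$$
Thus $\mathcal R_n(f_z)\in\mathcal I$ by (F2). The difference $(H+V-z)^{-1}-R_z$ is compact, so (F3) and the trace property give
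$$\tau(\mathcal R_n(f_z))=(-1)^n\,\tau\big(R_z(R_zV)^n\big).\tag{8}$$

Let $f=\sum_lc_lf_{z_l}$ be a finite sum, and take $P$ and $g$ as in Corollary 2. Then $\tau(\mathcal R_n(f))=(-1)^n\tau(P(V))$ and $f^{(n)}=(-1)^nn!\,g$. Corollary 2 and Proposition 4 yield
$$|\tau(\mathcal R_n(f))|\le\frac1{n!}\,\|\tau\|\,\big\||V|^n\big\|_{\mathcal I}\,\|f^{(n)}\|_\infty .$$
By the Hahn–Banach theorem and the Riesz representation theorem for $C_0(\mathbb R)$, there is a measure $m_n$ that satisfies (2), and satisfies (1) for every $f_z$.

By (7) and (F2), the map $z\mapsto\mathcal R_n(f_z)$ can be differentiated any number of times in $\mathcal I$. Its derivatives are $\mathcal R_n(\partial_z^kf_z)$, because $(H+tV-z)^{-1}$ is jointly smooth in $(t,z)$ in operator norm. Differentiating (1) in $z$ therefore proves it for all functions $(s-z)^{-k}$. It is trivial for constants. By partial fractions, it holds for all bounded rational functions.

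**Step 2: the class $\mathcal F$.** Every $f\in\mathcal F$ has a Fourier expansion $f=\sum_{k\in\mathbb Z}c_ku^k$ with rapidly decreasing coefficients. Step 1 applies to each $u^k$. We claim that, for fixed $j$, the quantities
$$\|(u^k)^{(j)}\|_\infty,\qquad \sup_{t\in\mathbb R}\big\|\partial_t^j\,u^k(H+tV)\big\|,\qquad \|\mathcal R_n(u^k)\|_{\mathcal I}\tag{9}$$
grow at most polynomially in $|k|$.

We have $u^{\pm1}=1\mp2if_{\mp i}$. The functions $u^{\pm1}$ are unimodular, the operators $u^{\pm1}(H+tV)$ are unitary, and each derivative of either is bounded. So the first two bounds follow from the Leibniz rule.

For the third, call $a_0Va_1\cdots Va_j$ a *word of degree $j$* if $\prod_l\|a_l\|\le2^j$. A product of words is a word, and the degrees add. The operators $D_j(u^{\pm1})$ and $\mathcal R_j(u^{\pm1})$ are words of degree $j$, by (7) for $j\ge1$ and by unitarity for $j=0$. The Leibniz rule gives
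$$\mathcal R_j(fh)=\sum_{l<j}D_l(f)\,\mathcal R_{j-l}(h)+\mathcal R_j(f)\,\mathcal R_0(h).$$
Apply this with $f=u^{\pm1}$, and use $\sum_{l\le j}N^l\le(N+1)^j$. Induction on $|k|$ shows that $\mathcal R_j(u^k)$ is a sum of at most $(|k|+1)^j$ words of degree $j$. By (F1) and (F2),
$$\|\mathcal R_n(u^k)\|_{\mathcal I}\le C(|k|+1)^{n/\theta}.$$
This proves the claim.

By the second bound in (9), the series $f(H+tV)=\sum_kc_ku^k(H+tV)$ can be differentiated term by term in operator norm. So $\mathcal R_n(f)$ exists and equals $\sum_kc_k\mathcal R_n(u^k)$. By the third bound and (F1), this series converges in $\mathcal I$. By the first bound, $\sum_kc_k(u^k)^{(n)}$ converges uniformly to $f^{(n)}$. Since $\tau$ is bounded and $m_n$ is finite, (1) holds for $f$.

**Step 3: uniqueness and reality.** Let $m$ be a finite measure. If $\int f^{(n)}dm=0$ for all bounded rational $f$, then the expansion in Step 2 gives the same for all Schwartz $f$. If it holds for all Schwartz $f$, then the $n$th distributional derivative of $m$ vanishes. Hence $m$ has a polynomial density, and finiteness forces $m=0$. This proves both uniqueness statements.

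Finally, $\mathcal R_n(\bar f)=\mathcal R_n(f)^*$. If $\tau$ is Hermitian, then $\overline{m_n}$ also satisfies (1), so $m_n$ is real by uniqueness. ∎

## 5. Two remarks

**The constant is optimal for both ideals.** If $H=0$, then (8) gives $m_n=\tau(V^n)\,\delta_0/n!$. Take $V\ge0$ with
$$V^n=\operatorname{diag}\Big(\log\frac{j+2}{j+1}\Big)_{j\ge0},$$
and let $\tau$ be a Dixmier trace. In both $\mathcal L_{1,\infty}$ and $\mathcal M_{1,\infty}$ we have $\|\tau\|=\|V^n\|_{\mathcal I}=\tau(V^n)=1$. So (2) is an equality.

**The matrix inequality cannot be avoided.** Given Hermitian matrices $A$ and $B$, take
$$H=A\otimes1,\qquad V=B\otimes\operatorname{diag}\big((j+1)^{-1/n}\big),$$
and a Dixmier trace $\tau$ on $\mathcal L_{1,\infty}$. At most $t^{-1}\operatorname{Tr}|B|^n$ eigenvalues of $|V|^n$ are $\ge t$, so $\||V|^n\|_{\mathcal L_{1,\infty}}\le\operatorname{Tr}|B|^n$. Also $\tau\big(X\otimes\operatorname{diag}(1/(j+1))\big)=\operatorname{Tr}X$ for every matrix $X$. By (8), the theorem therefore implies Corollary 2 for matrices. A dimension-free estimate of this kind is the central difficulty in Koplienko's conjecture. The proof in [PSUZ] takes it from [PSS], whereas Section 2 proves it directly.
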